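\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{L\'evy rough paths: critical exponents, general gauges and exact variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p>0$ we determine, in terms of Hunt's triplet, which L\'evy processes in a homogeneous group have finite $p$-variation. This completes the characterization of L\'evy rough paths due to Friz--Shekhar and Chevyrev. At the critical exponents a moment condition on the L\'evy measure decides the question, except when $p$ is twice the degree of a coordinate. There an iterated logarithm appears, and no moment condition can replace it. The result is a special case of a necessary and sufficient condition for finite $\Phi$-variation, valid for an arbitrary gauge $\Phi$. We also identify the limit of the $p$-variation over partitions of vanishing mesh.
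\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and background}

\section{Motivation and contribution of this paper}

Rough path theory applies to a stochastic process once its sample paths, lifted to a nilpotent group, are known to have finite $p$-variation. For L\'evy processes with their stochastic area this was first shown by Williams \cite{Wil}. Friz and Shekhar \cite{FS} took the group-valued process as the starting point. They introduced \emph{L\'evy rough paths} and described them, in step two, by a sub-ellipticity condition and an index of Blumenthal--Getoor type. Chevyrev \cite{Che} extended this to all homogeneous groups and to all $p>0$, apart from certain critical values which depend on the process. Both works rest on the Markovian criterion of Manstavi\v{c}ius \cite{Man}, which loses an arbitrarily small amount in the exponent. We recall their results in Section \ref{sec:earlier}. The following questions remain.

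\begin{itemize}
\item What happens at a critical exponent? Is the answer given by a moment of the L\'evy measure, as in Bretagnolle's theorem \cite{Bre} for real processes and $p<2$?
\item Is there a criterion on finer scales, with $x^p$ replaced by a general gauge $\Phi(x)$?
\item Can the group law make the process rougher than the noise which drives it?
\item When the $p$-variation is finite, what is its limit as the mesh tends to zero?
\end{itemize}

Let $\X$ be a L\'evy process with triplet $(a,b,K)$ in a homogeneous group whose coordinates $y^i$ have degrees $d_i$. Theorem \ref{thm:main} answers the first question: $\X$ has finite $p$-variation if and only if $\int(\|y\|^p\wedge1)\,K(dy)<\infty$, there is no diffusion in degrees $d_i\ge p/2$, there is no drift in degrees $d_i>p$, and
\begin{equation}\label{eq:intro}
\limsup_{\eps\downarrow0}\ \log\log\frac1\eps\int_{|y^i|\le\eps}(y^i)^2\,K(dy)<\infty\qquad\text{whenever }d_i=p/2 .
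\end{equation}
The first three conditions are those suggested by Chevyrev. They suffice unless $p/2$ is a degree, and in that case they do not (Example \ref{ex:loglog}). We have not found the resulting criterion for finite $2$-variation in the literature, even for real L\'evy processes.

Theorem \ref{thm:gauge} answers the second question with no assumption on the gauge or on the process. It also shows that the answer to the third is no. Theorem \ref{thm:exact} answers the fourth: the limit on $[0,T]$ is the contribution of the jumps plus $\kappa T$, where $\kappa=\limsup_{t\downarrow0}\|\X_t\|^p/t$. For a real process without Gaussian part and $p=2$, the constant $\kappa$ is twice the upper limit in \eqref{eq:intro}. In a general group we compute $\kappa$ from the triplet only up to constant factors, which is enough to decide when it vanishes.

\textbf{Method.} There are two steps. First, finite $\Phi$-variation is equivalent to a bound on the growth of $\X$ at the single time $0$ (Theorem \ref{thm:growth}). Here we combine Taylor's separation of slow and fast intervals \cite{Tay} with the counting of oscillations by stopping times used in \cite{Man,Che}. Second, we bound the probability of leaving a small ball from above and below (Theorem \ref{thm:exit}), by applying Hunt's generator to exponential test functions. This step uses ideas of Pruitt \cite{Pru} on exit times, of Hoffmann-J{\o}rgensen \cite{HJ} on iterating tail bounds, and of Nagaev \cite{Nag} on the strong law of large numbers.

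\section{Preliminaries}

\subsection{Homogeneous groups}
\cite{FoSt,HS,FV}

Throughout, $G$ is a simply connected nilpotent Lie group, identified with $\R^m$ by exponential coordinates. For some \emph{degrees} $1\le d_1\le\dots\le d_m$, the dilations $\delta_rx=(r^{d_i}x^i)_i$ are automorphisms. The unit is $0$, and $u_1,\dots,u_m$ are the left-invariant vector fields of the coordinate basis. We fix a continuous homogeneous norm: $\|x\|>0$ for $x\neq0$, and
\[
\|\delta_rx\|=r\|x\|,\qquad \|x^{-1}\|=\|x\|,\qquad \|xy\|\le\|x\|+\|y\|.
\]
Any such norm is comparable to $\max_i|x^i|^{1/d_i}$. We also write $|x|=\max_i|x^i|$. The Campbell--Baker--Hausdorff formula gives, for $|x|,|y|\le1$,
\begin{equation}\label{eq:BCH}
|(xy)^i-x^i-y^i|\le C|x||y|,\qquad |u_kx^i-1_{i=k}|\le C|x| .
\end{equation}
The main example is the free step-$N$ nilpotent group $G^{(N)}(\R^d)$ with the Carnot--Carath\'eodory norm $\|\cdot\|_{CC}$. Its $k$-th layer has degree $k$.

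\subsection{Variation with respect to a gauge}
\cite{Tay,FV}

A \emph{gauge} is an increasing homeomorphism $\Phi$ of $[0,\infty)$. Its inverse is denoted by $\psi$, and for $C\ge1$ we put
\[
\rho_C(t)=C\psi(Ct).
\]
For a c\`adl\`ag path $\mathbf x$ in $G$, with increments $\mathbf x_{s,t}=\mathbf x_s^{-1}\mathbf x_t$, let
\[
\Var_\Phi(\mathbf x;[0,T])=\sup_{\cP}\sum_{[s,t]\in\cP}\Phi(\|\mathbf x_{s,t}\|),
\]
where $\cP$ runs over the finite partitions of $[0,T]$. As usual, $\mathbf x$ has \emph{finite $\Phi$-variation} if $\Var_{\Phi(c\,\cdot)}(\mathbf x;[0,T])<\infty$ for some $c>0$. This does not depend on the choice of norm. A c\`adl\`ag path on $[0,T]$ has bounded increments, and only boundedly many non-overlapping ones above a given size. Hence only the behaviour of $\Phi$ near $0$ matters.

We call $\Phi$ \emph{doubling} if $\Phi(2x)\le2^\alpha\Phi(x)$ for some $\alpha\ge1$ and all $x$. In that case one can take $c=1$. The gauge $x^p$ gives $p$-variation.

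\subsection{L\'evy processes}\label{sec:levy}
\cite{Hunt,Liao}

Let $\X$ be a c\`adl\`ag process in $G$, started at $0$, with stationary independent increments $\X_{s,t}$. By Hunt's theorem its law is described by a triplet $(a,b,K)$. Here $a$ is a positive semidefinite matrix, $b\in\R^m$, and $K$ is a measure on $G\setminus\{0\}$ which integrates $|y|^2\wedge1$. The generator is
\[
\LL f(x)=\frac12\sum_{k,l}a^{kl}u_ku_lf(x)+\sum_ib^iu_if(x)+\int\Big(f(xy)-f(x)-\sum_iy^i1_{|y^i|\le1}u_if(x)\Big)K(dy).
\]
Let $\mathcal D$ be the space of smooth functions which are constant outside a compact set. We use three standard facts. The process $f(\X_t)-\int_0^t\LL f(\X_s)\,ds$ is a martingale for $f\in\mathcal D$. The jumps $\Delta_t\X=\X_{t-}^{-1}\X_t$ form a Poisson point process with intensity $dt\,K(dy)$. Finally, $\X$ has the strong Markov property.

For $\eps>0$ define the truncated variance and drift
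\[
V_i(\eps)=a^{ii}+\int_{|y^i|\le\eps}(y^i)^2K(dy),\qquad B_i(\eps)=b^i+\int y^i\big(1_{|y^i|\le\eps}-1_{|y^i|\le1}\big)K(dy),
\]
and set
\[
\ell_i=\limsup_{\eps\downarrow0}V_i(\eps)\log\log\frac1\eps,\qquad b_0^i=b^i-\int_{|y^i|\le1}y^iK(dy).
\]
The \emph{drift} $b_0^i$ is defined when the last integral converges absolutely.

Let $L^i$ be a real L\'evy process with triplet $(a^{ii},b^i,K_i)$, where $K_i$ is the image of $K$ under $y\mapsto y^i$, restricted to $\R\setminus\{0\}$. This is the $i$-th component of the noise driving $\X$, and in general it differs from the coordinate $\X^i$. For the Marcus lift to $G^{(N)}(\R^d)$ of a L\'evy process $X$ in $\R^d$, the triplet is that of $X$, placed in the first layer \cite{FS}. Thus $L^i=X^i$ for $i\le d$, and the other $L^i$ vanish.

\subsection{The work of Friz--Shekhar and Chevyrev}\label{sec:earlier}
\cite{FS,Che}

For real processes, Blumenthal--Getoor \cite{BG} and Monroe \cite{Mon} identified the variation index, and Bretagnolle \cite{Bre} treated the critical case for $p<2$. Variation with respect to a gauge was studied by Taylor \cite{Tay} for Brownian motion and by Fristedt--Taylor \cite{FT} for stable processes.

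In $G^{(2)}(\R^d)$, Friz and Shekhar assume that $a$ is carried by the first layer (sub-ellipticity) and define
\[
\beta=\inf\Big\{q>0:\int(\|y\|_{CC}^q\wedge1)\,K(dy)<\infty\Big\}.
\]
They prove finite $p$-variation for $p\in(2,3)$ with $p>\beta$, and show by examples that the hypotheses are sharp. The most general result known to us is \cite[Theorem 5.1]{Che}. In it, $\beta_i\in[0,2]$ denotes the Blumenthal--Getoor index of $L^i$.

\begin{theorem}[Chevyrev]
The $p$-variation of $\X$ is a.s.\ finite if, for every $i$, one has $p>d_i\beta_i$, and $p>2d_i$ when $a^{ii}>0$, and $p>d_i$ when $b^i_0$ is defined and non-zero. It is a.s.\ infinite if, for some $i$, either $\int(|y^i|^{p/d_i}\wedge1)K(dy)=\infty$, or $a^{ii}>0$ and $p\le2d_i$, or $b^i_0\neq0$ and $p<d_i$.
\end{theorem}

This leaves open the case $p=d_i\beta_i$ with a convergent integral, and the case $p=d_i$ with a drift. Guided by \cite{Bre}, Chevyrev suggests that the $p$-variation is finite in these cases. We do not use the results quoted in this subsection.

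\subsection{Growth at small times}
\cite{BDM,Sav,Ein,Kuhn}

Upper functions at time $0$ for L\'evy processes in $\R^d$ have been studied since Khintchine. The papers just cited give integral tests, under regularity assumptions on the function or on the process. Theorem \ref{thm:doubling} below has the same shape as the tests in \cite{Sav,Ein}. We need one result from this literature, and only in Corollary \ref{cor:quadratic}. It is due to Bertoin, Doney and Maller \cite{BDM} for $d=1$, and in the following form to Einmahl \cite[Corollary 2.2]{Ein}. Here $|\cdot|_2$ is the Euclidean norm.

\begin{theorem}[Bertoin--Doney--Maller, Einmahl]\label{thm:BDM}
Let $X$ be a L\'evy process in $\R^d$ without Gaussian part, and let
\[
\ell=\limsup_{\eps\downarrow0}\ \log\log\frac1\eps\ \sup_{|z|_2\le1}\int_{|y|_2\le\eps}\langle y,z\rangle^2K(dy)\in[0,\infty].
\]
Then $\limsup_{t\downarrow0}|X_t|_2^2/t=2\ell$ a.s.
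\end{theorem}

\part{L\'evy processes in homogeneous groups: general gauges}

\section{Variation versus growth at small times}

The central quantity is the exit probability
\[
\pi(t,r)=\PP\Big(\sup_{s\le t}\|\X_s\|>r\Big),
\]
which increases with $t$ and decreases with $r$. We write $h_n=2^{-n}$.

\begin{theorem}\label{thm:growth}
For any gauge $\Phi$ the following are equivalent.
\begin{itemize}
\item[(a)] For some $T>0$, with positive probability, $\X$ has finite $\Phi$-variation on $[0,T]$.
\item[(b)] For some $C\ge1$, with positive probability, $\|\X_t\|\le\rho_C(t)$ for all small $t$.
\item[(c)] For some $C\ge1$, $\int_0^1\pi(t,\rho_C(t))\,dt/t<\infty$.
\item[(d)] For some $c>0$, almost surely, $\Var_{\Phi(c\,\cdot)}(\X;[0,T])<\infty$ for all $T$.
\end{itemize}
\end{theorem}

When these hold we say simply that $\X$ \emph{has finite $\Phi$-variation}. Otherwise its $\Phi$-variation is a.s.\ infinite on every interval. The proof needs two lemmas.

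\begin{lemma}\label{lem:osc}
Let $t,r,h,T>0$ and let $n\ge1$ be an integer.
\begin{itemize}
\item[(i)] $1-\exp(-tK(\|y\|>2r))\le\pi(t,r)$.
\item[(ii)] $\pi(t,2nr)\le tK(\|y\|>r)+\pi(t,r)^n$.
\item[(iii)] Let $N(h,r)$ be the largest number of non-overlapping intervals $[s,u]\subset[0,T]$ with $u-s\le h$ and $\|\X_{s,u}\|>2r$. If $\pi(2h,r)\le1/2$, then $\E N(h,r)\le2\lceil T/h\rceil\,\pi(2h,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
A jump of norm greater than $2r$ cannot join two points of the ball of radius $r$. This gives (i).

Put $\tau_0=0$ and $\tau_{k+1}=\inf\{s>\tau_k:\|\X_{\tau_k,s}\|>r\}$. By the strong Markov property, $\PP(\tau_k<t)\le\pi(t,r)^k$. If no jump up to time $t$ has norm greater than $r$, then $\|\X_s\|\le2nr$ for $s\le t\wedge\tau_n$. This gives (ii).

If $\|\X_{s,u}\|>2r$, then $(s,u]$ contains some $\tau_k$ with $k\ge1$. So the maximal number of such non-overlapping intervals in $[0,2h)$ has expectation at most $\sum_{k\ge1}\pi(2h,r)^k\le2\pi(2h,r)$. Every interval counted in (iii) lies in one of the blocks $[kh,(k+2)h)$, $0\le k<\lceil T/h\rceil$, and (iii) follows by stationarity.
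\end{proof}

The next lemma is a form of Khintchine's classical test.

\begin{lemma}\label{lem:khin}
Let $\rho$ be positive and non-decreasing on $(0,\infty)$.
\begin{itemize}
\item[(i)] Suppose $\int_0^1\pi(t,\rho(t))\,dt/t<\infty$. Then $\pi(t,\rho(2t))\to0$ as $t\downarrow0$, and $\sum_n\pi(\zeta h_n,\rho(2\zeta h_n))<\infty$ for every $\zeta>0$. Moreover, a.s.\ $\|\X_t\|\le\rho(4t)$ for all small $t$.
\item[(ii)] If, with positive probability, $\|\X_t\|\le\rho(t)$ for all small $t$, then $\int_0^1\pi(t,2\rho(4t))\,dt/t<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first two claims follow from $\pi(t,\rho(2t))\log2\le\int_t^{2t}\pi(s,\rho(s))\,ds/s$. The third follows from the second, with $\zeta=1$, by the Borel--Cantelli lemma.

(ii) The events $\{\sup_{h_n\le s\le2h_n}\|\X_{h_n,s}\|>2\rho(2h_n)\}$ are independent. With positive probability only finitely many of them occur. Hence their probabilities $\pi(h_n,2\rho(2h_n))$ are summable. The $n$-th of these dominates $\pi(t,2\rho(4t))$ for $t\in[h_{n+1},h_n]$.
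\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Assume (a). There is a deterministic $c>0$ such that $w(t)=\Var_{\Phi(c\,\cdot)}(\X;[0,t])$ is finite on $[0,T]$ with positive probability. On this event $w$ is monotone, hence differentiable almost everywhere, and
\[
\Phi(c\|\X_{t,t+h}\|)\le w(t+h)-w(t).
\]
By Fubini's theorem there is a deterministic $t$ such that $\limsup_{h\downarrow0}\Phi(c\|\X_{t,t+h}\|)/h<\infty$ with positive probability. By stationarity we may take $t=0$, and this is (b). Lemma \ref{lem:khin}(ii) shows that (b) implies (c), and (d) trivially implies (a).

Assume (c), fix $T$, and put $r_n=\rho_C(4h_n)$. By Lemma \ref{lem:khin}(i), $\sum_n\pi(2h_n,r_n)<\infty$. So Lemma \ref{lem:osc}(iii) provides $n_0\ge1$ with
\[
\E\sum_{n\ge n_0}h_nN(h_n,r_n)<\infty .
\]
Consider an interval $[s,t]$ of a partition, with $2r_n<\|\X_{s,t}\|\le2r_{n-1}$ for some $n\ge n_0$. Then $\Phi(\|\X_{s,t}\|/2C)\le8Ch_n$. If $t-s>h_n$, this is at most $8C(t-s)$. The number of such intervals with $t-s\le h_n$ is at most $N(h_n,r_n)$. Therefore, for every partition,
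\[
\sum_{\|\X_{s,t}\|\le2r_{n_0-1}}\Phi\Big(\frac{\|\X_{s,t}\|}{2C}\Big)\le8CT+8C\sum_{n\ge n_0}h_nN(h_n,r_n).
\]
The sum over the remaining intervals is bounded uniformly in the partition, because the path is c\`adl\`ag. This proves (d) with $c=1/(2C)$.
\end{proof}

\section{Exit probabilities}

We now estimate $\pi$ in terms of the triplet. Let $\chi(z)=e^z-1-z\ge0$, and define
\begin{gather*}
J(t,r)=tK\big(\max_i|y^i|^{1/d_i}>r\big),\qquad
D(t,r)=t\max_i\frac{|B_i(r^{d_i})|}{r^{d_i}},\qquad
v(t,r)=t\max_i\frac{V_i(r^{d_i})}{r^{2d_i}},\\
H(r,\theta)=\max_i\Big\{\frac{a^{ii}\theta^2}{2r^{2d_i}}+\int_{|y^i|\le r^{d_i}}\chi\Big(\frac{\theta|y^i|}{r^{d_i}}\Big)K(dy)\Big\},\\
\vartheta(t,r)=\sup\{\theta\ge0:\ tH(r,\theta)\le\theta\}\in(0,\infty].
\end{gather*}
On $(0,\infty)$ the function $\chi(z)/z^2$ is increasing and at least $1/2$. Hence $H(r,\theta)/\theta^2$ is non-decreasing in $\theta$, and
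\begin{equation}\label{eq:thetav}
tH(r,\theta)\ge\tfrac12\theta^2v(t,r),\qquad\vartheta(t,r)\le2/v(t,r).
\end{equation}
If $\vartheta$ is finite, it is the unique positive root of $tH(r,\theta)=\theta$. If $\vartheta=\infty$, then $H(r,\cdot)=0$. Note also that $J,D,v$ are linear in $t$, and that $\vartheta$ is non-increasing in $t$.

\begin{theorem}\label{thm:exit}
There are constants $c_0,\eps_0\in(0,1]$ and $C_0\ge1$, and for each $\lambda\ge1$ a constant $R_\lambda$, with the following properties for all $t,r>0$. The constants do not depend on the triplet.
\begin{itemize}
\item[(i)] If $D(t,r)\le c_0$, then
\[
\pi(t,R_\lambda r)\le R_\lambda\big(J(t,r)+e^{-\lambda\vartheta(t,r)}\big).
\]
\item[(ii)] If $\pi(t,\eps_0r)\le1/2$, then $D(t,r)\le C_0$ and
\[
J(t,r)+e^{-C_0\vartheta(t,r)}\le C_0\,\pi(t,\eps_0r).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: preparations.} The L\'evy process $s\mapsto\delta_{1/r}\X_{ts}$ has diffusion matrix $(tr^{-d_k-d_l}a^{kl})$, drift coefficients $tr^{-d_i}B_i(r^{d_i})$ and L\'evy measure $t(\delta_{1/r})_*K$. So we may assume $t=r=1$. We drop these arguments, so that $J=K(|y|>1)$ and $D=|b|$. Put
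\[
\tilde H(\theta)=\frac{\theta^2}2\max_ia^{ii}+\int_{|y|\le1}\chi(\theta|y|)K(dy).
\]
Then $\tilde H(\theta)/\theta^2$ is non-decreasing, and
\begin{equation}\label{eq:Htilde}
\tilde H(\theta)\le mH(\theta),\qquad H(\theta)\le\tilde H(\theta)+Je^\theta .
\end{equation}

For $f\in\mathcal D$ write $\nabla_yf(x)=f(xy)-f(x)$. Taylor's formula along the curve $s\mapsto x\cdot(sy)$ gives
\[
|\nabla_yf|\le C_f(|y|\wedge1),\qquad\Big|\nabla_yf-\sum_iy^iu_if\Big|\le C_f|y|^2 .
\]
Since $|a^{kl}|\le v$ and $\int_{|y|\le1}|y|^2K(dy)\le mv$, we obtain
\begin{equation}\label{eq:Lf}
\Big|\LL f-\sum_ib^iu_if\Big|\le C_f(v+J).
\end{equation}
For $\theta>0$ the function $F=e^{\theta f}$ belongs to $\mathcal D$, and a direct computation shows that
\begin{equation}\label{eq:LF}
\frac{\LL F}F=\theta\LL f+\frac{\theta^2}2\sum_{k,l}a^{kl}u_kf\,u_lf+\int\chi(\theta\nabla_yf)K(dy).
\end{equation}

\emph{Step 2: proof of (i).} Take a non-negative $f\in\mathcal D$ with $f(0)=0$ which equals a constant $\gamma>0$ on $\{\|x\|\ge1\}$. After multiplying $f$ by a small constant, independent of the triplet, we have $\gamma\le1$ and
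\[
|\nabla_yf|\le|y|\wedge1,\qquad\sum_i|u_if|\le1,\qquad|\LL f|\le D+v+J .
\]
By \eqref{eq:Htilde} and \eqref{eq:LF}, $\LL F\le\Lambda F$ with
\[
\Lambda=\theta(D+v+J)+mH(\theta)+Je^\theta .
\]
Thus $e^{-\Lambda s}F(\X_s)$ is a supermartingale. Stopping it when $\X$ leaves the unit ball yields $\pi(1,1)\le e^{\Lambda-\gamma\theta}$.

We may assume $J<1$. Let $c_0=\gamma/4$ and $\eta=\gamma/(4m)$, and consider any finite $\theta$ with $0<\theta\le\min\{\eta\vartheta,\log(1/J)\}$. Then $H(\theta)\le\theta^2/\vartheta\le\eta\theta$. By \eqref{eq:thetav} this gives $\theta v\le2\eta\le1$. Also $\theta J\le Je^\theta\le1$. So $\Lambda\le\gamma\theta/2+3$, and optimizing in $\theta$ gives
\[
\pi(1,1)\le e^3\max\{e^{-\gamma\eta\vartheta/2},J^{\gamma/2}\}.
\]
Choose $R\ge1$ with $\{|y|\le1\}\subset\{\|y\|\le R\}$, and an integer $n\ge2\lambda/(\gamma\eta)$. By Lemma \ref{lem:osc}(ii),
\[
\pi(1,2nR)\le J+\pi(1,1)^n\le J+e^{3n}\max\{e^{-\lambda\vartheta},J\}.
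\]
This proves (i).

\emph{Step 3: first part of (ii).} Let $U=\{\|x\|\le\eps_0\}$, let $\tau$ be the exit time from $U$, and write $\pi=\pi(1,\eps_0)\le1/2$. Then $\PP(\tau<1)\le\pi$. The number $\xi=\sup_{x\in U}|x|$ tends to $0$ with $\eps_0$. We will take $\eps_0$ small, and in this step the constants $C$ do not depend on it.

For small $\eps_0$ we have $\{|y|>1\}\subset\{\|y\|>2\eps_0\}$. Lemma \ref{lem:osc}(i) then gives
\begin{equation}\label{eq:J}
J\le2\pi\le1 .
\end{equation}
Since $\E(\tau\wedge1)\ge1/2$, Dynkin's formula at time $\tau\wedge1$ gives
\begin{equation}\label{eq:dynkin}
\inf_U\LL f\le4\sup|f|,\qquad f\in\mathcal D .
\end{equation}
Fix $f^i\in\mathcal D$ equal to the coordinate function $x^i$ near the compact set $\{xy:|x|,|y|\le1\}$. By \eqref{eq:BCH}, on $U$ and for $|y|\le1$,
\begin{equation}\label{eq:local}
|f^i|\le\xi,\qquad|u_kf^i-1_{i=k}|\le C\xi,\qquad|\nabla_yf^i-y^i|\le C\xi|y| .
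\end{equation}
Choose $i$ and a sign with $\pm b^i=D$, and apply \eqref{eq:dynkin} to $\pm f^i$. By \eqref{eq:Lf} and \eqref{eq:local},
\[
D\le C(1+v)+C\xi D .
\]
Next let $g=\sum_i(f^i)^2$. On $U$ we have
\begin{align*}
\LL g&=\sum_i\Big\{2f^i\LL f^i+\sum_{k,l}a^{kl}u_kf^iu_lf^i+\int(\nabla_yf^i)^2K(dy)\Big\}\\
&\ge\sum_i\Big\{a^{ii}+\int_{|y|\le1}(y^i)^2K(dy)\Big\}-C\xi(D+v+1)\ \ge\ v-1-C\xi(D+v+1).
\end{align*}
So \eqref{eq:dynkin} gives $v\le C+C\xi(D+v)$. For $\eps_0$ small the two inequalities imply $D+v\le C$. In particular there is a constant $M\ge1$, independent of the triplet, which bounds all $|f^i|$ and $|\LL f^i|$.

\emph{Step 4: second part of (ii).} Let $\theta\ge1$. We claim that, for $\eps_0$ small, one of the functions $f=\pm f^i$ satisfies
\begin{equation}\label{eq:cone}
\frac{\theta^2}2\sum_{k,l}a^{kl}u_kf\,u_lf+\int\chi(\theta\nabla_yf)K(dy)\ge\frac{\tilde H(\theta/2)}{4m}\qquad\text{on }U .
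\end{equation}
Both terms on the left are non-negative. Suppose the Gaussian term makes up at least half of $\tilde H(\theta/2)$. Then take $i$ with $a^{ii}$ maximal. By \eqref{eq:local}, the first term on the left is at least $\theta^2a^{ii}/4\ge\tilde H(\theta/2)$. Otherwise one of the $2m$ sets $\{|y|\le1,\ \pm y^i=|y|\}$ contributes at least $\tilde H(\theta/2)/(4m)$ to the integral in $\tilde H(\theta/2)$. On that set $\nabla_y(\pm f^i)\ge|y|/2$, by \eqref{eq:local}. This proves \eqref{eq:cone}.

Suppose now that
\begin{equation}\label{eq:large}
\tilde H(\theta/2)\ge12mM\theta .
\end{equation}
Then \eqref{eq:LF} and \eqref{eq:cone} give $\LL F\ge2M\theta F$ on $U$. So $e^{-2M\theta s}F(\X_s)$, stopped at $\tau$, is a submartingale, and $1\le e^{-M\theta}+\pi e^{M\theta}$. Hence \eqref{eq:large} implies
\[
\pi\ge\tfrac12e^{-M\theta}.
\]

We may assume $\vartheta<\infty$. Put $\theta_0=\vartheta+2$, so that $H(\theta_0)\ge\theta_0$. If $Je^{\theta_0}\ge1$, then $e^{-\theta_0}\le2\pi$ by \eqref{eq:J}. Otherwise \eqref{eq:Htilde} gives $\tilde H(\theta_0)\ge\theta_0/2$. With $k=48mM$ and $\theta=2k\theta_0$ we then have
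\[
\tilde H(\theta/2)\ge k^2\theta_0/2=12mM\theta ,
\]
so that $e^{-2kM\theta_0}\le2\pi$. Together with \eqref{eq:J}, either case gives (ii).
\end{proof}

\section{A criterion for finite $\Phi$-variation}

\subsection{Arbitrary gauges}

\begin{theorem}\label{thm:gauge}
For any gauge $\Phi$ the following are equivalent.
\begin{itemize}
\item[(a)] $\X$ has finite $\Phi$-variation.
\item[(b)] For some $C\ge1$, or equivalently for all large $C$,
\[
\limsup_{t\downarrow0}D(t,\rho_C(t))<\infty\quad\text{and}\quad\int_0^1\Big(J(t,\rho_C(t))+e^{-C\vartheta(t,\rho_C(t))}\Big)\frac{dt}t<\infty .
\]
\item[(c)] For every $i$, the real L\'evy process $L^i$ has finite variation for the gauge $\Phi(x^{1/d_i})$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose (b) holds for some $C$. Choose $\eta\in(0,1]$ such that $D(\eta t,\rho_C(t))\le c_0$ for small $t$. For such $t$, Theorem \ref{thm:exit}(i) and monotonicity in time give
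\[
\pi(\eta t,R_C\,\rho_C(t))\le R_C\big(J(t,\rho_C(t))+e^{-C\vartheta(t,\rho_C(t))}\big).
\]
For large $C'$ we have $R_C\,\rho_C(t)\le\rho_{C'}(\eta t)$. So condition (c) of Theorem \ref{thm:growth} holds, and (a) follows.

Suppose (a) holds, so that $\int_0^1\pi(t,\rho_{C'}(t))\,dt/t<\infty$ for some $C'$. Let $C\ge\max\{2C'/\eps_0,C_0\}$. Then $\pi(t,\eps_0\rho_C(t))\le\pi(t,\rho_{C'}(2t))$. The right side is integrable against $dt/t$, and it tends to $0$ by Lemma \ref{lem:khin}(i). Theorem \ref{thm:exit}(ii) now gives (b) for this $C$.

Finally, regard $L^i$ as a L\'evy process in the homogeneous group $\R$ with degree $d_i$ and norm $|x|^{1/d_i}$. Let $J_i,D_i,\vartheta_i$ be the associated quantities. Then
\[
\max_iJ_i\le J\le\sum_iJ_i,\qquad D=\max_iD_i,\qquad\vartheta=\min_i\vartheta_i .
\]
So (b) holds for $\X$ if and only if it holds for every $L^i$. By the equivalence already proved, this is (c).
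\end{proof}

\subsection{Doubling gauges}

For doubling gauges, $\vartheta$ can be replaced by the reciprocal of the truncated variance. We use the convention $e^{-\lambda/0}=0$.

\begin{theorem}\label{thm:doubling}
Let $\Phi$ be doubling. Then $\X$ has finite $\Phi$-variation if and only if the following three conditions hold.
\begin{itemize}
\item[(J)] $\int(\Phi(\|y\|)\wedge1)\,K(dy)<\infty$.
\item[(D)] $\limsup_{t\downarrow0}D(t,\psi(t))<\infty$.
\item[(V)] $\int_0^1\exp\big(-\lambda/v(t,\psi(t))\big)\,dt/t<\infty$ for some $\lambda>0$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:FN}
Let $\Phi$ be doubling. Then \textup{(J)} is equivalent to $\int_0^1J(t,\psi(t))\,dt/t<\infty$. If \textup{(J)} holds, there is a function $Q\ge0$ with $\int_0^1Q(t)\,dt/t<\infty$ such that, for all $\lambda\ge1$,
\[
e^{-2\lambda\vartheta(t,\psi(t))}\le e^{-\lambda/v(t,\psi(t))}+Q(t).
\]
\end{lemma}

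\begin{proof}
By Fubini's theorem the integral of $J$ equals $\int(\Phi(\max_i|y^i|^{1/d_i})\wedge1)K(dy)$. By doubling, this is finite exactly when (J) holds. Put
\[
Q_0(t)=t\sum_i\int_{|y^i|\le\psi(t)^{d_i}}\Big(\frac{|y^i|}{\psi(t)^{d_i}}\Big)^{2\alpha}K(dy).
\]
We have $\chi(z)\le z^2$ for $0\le z\le1$, and $\chi(z)\le z^{2\alpha}e^\theta$ for $1<z\le\theta$. Therefore
\[
tH(\psi(t),\theta)\le\theta^2v(t,\psi(t))+\theta^{2\alpha}e^\theta Q_0(t).
\]
If $\vartheta=\vartheta(t,\psi(t))$ is finite, take $\theta=\vartheta$. Then either $\vartheta\ge1/(2v)$ or $\vartheta^{2\alpha-1}e^\vartheta Q_0\ge1/2$. In the second case $e^{-2\vartheta}\le C_\alpha Q_0$. So the inequality holds with $Q=C_\alpha Q_0$.

For $0<z\le\psi(t)$, doubling gives $t\le(2\psi(t)/z)^\alpha\Phi(z)$. With $z=|y^i|^{1/d_i}$, the integrand in $Q_0$ is thus at most $(z/\psi(t))^{2\alpha}\le4^\alpha\Phi(z)^2/t^2$. Integrating over $t\in[\Phi(z),1]$ yields
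\[
\int_0^1Q_0(t)\frac{dt}t\le4^\alpha\sum_i\int\big(\Phi(|y^i|^{1/d_i})\wedge1\big)K(dy)<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Assume the three conditions, with $\lambda\ge1$. By Lemma \ref{lem:FN}, the function $J+e^{-2\lambda\vartheta}$, evaluated at $(t,\psi(t))$, is integrable against $dt/t$. As in the proof of Theorem \ref{thm:gauge}, (D) and Theorem \ref{thm:exit}(i) give $\int_0^1\pi(\eta t,R_{2\lambda}\psi(t))\,dt/t<\infty$ for some $\eta>0$. So Theorem \ref{thm:growth} applies.

Conversely, suppose $\int_0^1\pi(t,\rho_C(t))\,dt/t<\infty$. Doubling gives $\psi(2^{-\alpha}t)\le\psi(t)/2$. Hence there is $\eta>0$ with $\rho_C(2\eta t)\le\eps_0\psi(t)$ for all $t$. Then $\pi(\eta t,\eps_0\psi(t))$ tends to $0$ and is integrable against $dt/t$. Apply Theorem \ref{thm:exit}(ii) at $(\eta t,\psi(t))$ and use \eqref{eq:thetav}. This gives (J), (D), and (V) with $\lambda=2C_0/\eta$.
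\end{proof}

Williams' theorem on the area of a L\'evy process now holds on every scale.

\begin{corollary}
Let $X$ be a L\'evy process in $\R^d$, and let $\X$ be its Marcus lift to $G^{(N)}(\R^d)$. For any gauge $\Phi$, the lift has finite $\Phi$-variation if and only if $X$ has. In particular, $\X$ always has finite variation for Taylor's gauge, $\Phi(x)=x^2/\log\log(1/x)$ near $0$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:gauge}(c) gives the same condition for $X$ and for $\X$. For Taylor's gauge we check Theorem \ref{thm:doubling} in $\R^d$. Condition (J) holds for every L\'evy measure, and (D) holds because $\eps B_i(\eps)$ is bounded near $0$. Finally $v(t,\psi(t))\le C/\log\log(1/t)$ for small $t$, which gives (V) for $\lambda>C$.
\end{proof}

For the Brownian rough path the last assertion is known; see \cite[Chapter 13]{FV}.

\part{L\'evy rough paths and their $p$-variation}

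\section{Characterization of L\'evy rough paths}

\begin{theorem}\label{thm:main}
Let $\X$ be a L\'evy process with triplet $(a,b,K)$ in a homogeneous group, and let $p>0$. Then $\X$ has finite $p$-variation almost surely if and only if
\begin{itemize}
\item[(i)] $\int(\|y\|^p\wedge1)\,K(dy)<\infty$;
\item[(ii)] $a^{ii}=0$ whenever $d_i\ge p/2$;
\item[(iii)] $b_0^i=0$ whenever $d_i>p$;
\item[(iv)] $\ell_i<\infty$ whenever $d_i=p/2$.
\end{itemize}
Otherwise the $p$-variation is a.s.\ infinite on every interval.
\end{theorem}

Condition (i) ensures that the drifts in (iii) are defined. We give some consequences before the proof. For $p\ge1$, a \emph{L\'evy $p$-rough path} is a L\'evy process in $G^{(\lfloor p\rfloor)}(\R^d)$ of finite $p$-variation. In this group condition (iii) is empty, and so is (iv) unless $p$ is an even integer.

\begin{corollary}
Let $p\ge1$. A L\'evy process in $G^{(\lfloor p\rfloor)}(\R^d)$ is a L\'evy $p$-rough path if and only if $a$ is carried by the layers of degree less than $p/2$,
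\[
\int(\|y\|_{CC}^p\wedge1)\,K(dy)<\infty,
\]
and, when $p$ is an even integer, $\ell_i<\infty$ for all coordinates of the layer $p/2$.
\end{corollary}

In the setting of \cite{FS}, with $2<p<3$, the exact condition is therefore sub-ellipticity together with convergence of this integral. The critical value $p=\beta$ is allowed precisely when the infimum defining $\beta$ is attained. At $p=2$ a new obstruction appears.

\begin{example}\label{ex:loglog}
For $\gamma>0$ let $X$ be the real L\'evy process with $a=b=0$ and
\[
K(dy)=\frac\gamma2\,|y|^{-3}\Big(\log\frac1{|y|}\Big)^{-1}\Big(\log\log\frac1{|y|}\Big)^{-1-\gamma}1_{|y|<e^{-e}}\,dy .
\]
Measures of this kind are familiar from the law of the iterated logarithm \cite{Ein,Kuhn}. Here $V(\eps)=(\log\log(1/\eps))^{-\gamma}$ for small $\eps$. Conditions \textup{(i)--(iii)} hold at $p=2$ for every $\gamma$, but $X$ has finite $2$-variation if and only if $\gamma\ge1$. Placing $X$ in a direction of degree $d_i$ gives the same example at $p=2d_i$ in any homogeneous group. So the suggestion recalled in Section \ref{sec:earlier} fails at these exponents, and Theorem \ref{thm:main} confirms it at all others.
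\end{example}

\begin{remark}
For real processes, no condition of the form $\int f\,dK<\infty$, with $f\ge0$, is equivalent to \textup{(iv)}. Indeed, define $\eps_k$ by $\log\log(1/\eps_k)=4^k$. Let $K$ have mass $c_k4^{-k}\eps_k^{-2}$ at $\eps_k$, where $1\le c_k\le2^k$. Then \textup{(iv)} holds if and only if $(c_k)$ is bounded. But if $\int f\,dK$ is finite for $c_k\equiv1$, it is also finite for some unbounded sequence $(c_k)$.
\end{remark}

The proof of Theorem \ref{thm:main} consists in evaluating (D) and (V). Fix $i$, put $q=p/d_i$, and let
\[
I_i(\lambda)=\int_0^1\exp\Big(-\frac{\lambda\eps^{2-q}}{V_i(\eps)}\Big)\frac{d\eps}\eps .
\]

\begin{lemma}\label{lem:power}
Assume $\int(|y^i|^q\wedge1)K(dy)<\infty$.
\begin{itemize}
\item[(a)] As $\eps\downarrow0$, we have $\eps^{q-1}B_i(\eps)\to0$ if $q>1$, and $\eps^{q-1}(B_i(\eps)-b_0^i)\to0$ if $q\le1$.
\item[(b)] If $q>2$, or if $q<2$ and $a^{ii}=0$, then $I_i(\lambda)<\infty$ for all $\lambda>0$. If $q\le2$ and $a^{ii}>0$, then $I_i(\lambda)=\infty$ for all $\lambda>0$.
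\item[(c)] If $q=2$, then $I_i(\lambda)$ is finite for $\lambda>\ell_i$ and infinite for $\lambda<\ell_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $q>1$, dominated convergence shows that
\[
\eps^{q-1}\int_{\eps<|y^i|\le1}|y^i|\,K(dy)=\int_{\eps<|y^i|\le1}|y^i|^q\Big(\frac\eps{|y^i|}\Big)^{q-1}K(dy)\longrightarrow0 .
\]
For $q\le1$ we have $\eps^{q-1}|B_i(\eps)-b_0^i|\le\int_{|y^i|\le\eps}|y^i|^qK(dy)\to0$.

(b) For $q>2$, use that $V_i$ is bounded on $(0,1]$. If $q<2$ and $a^{ii}=0$, then $e^{-z}\le1/z$ gives
\[
\lambda I_i(\lambda)\le\int_0^1\eps^{q-3}V_i(\eps)\,d\eps\le\frac1{2-q}\int_{|y^i|\le1}|y^i|^qK(dy)<\infty .
\]
If $q\le2$ and $a^{ii}>0$, the exponential is bounded away from zero.

(c) If $\lambda>\ell_i$, then for small $\eps$ the exponential is at most $(\log(1/\eps))^{-\sigma}$ with some $\sigma>1$. If $\lambda<\ell_i$, there are $\eps_k\downarrow0$ with $V_i(\eps_k)\log\log(1/\eps_k)\ge\lambda$. Since $V_i$ is non-decreasing, the exponential is at least $1/\log(1/\eps_k)$ on $[\eps_k,\sqrt{\eps_k}]$. Each of these intervals contributes at least $1/2$ to the integral, which therefore diverges.
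\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:doubling} with $\Phi(x)=x^p$. Condition (J) is (i), and it implies the hypothesis of Lemma \ref{lem:power} for every $i$. In the $i$-th coordinate substitute $\eps=\psi(t)^{d_i}=t^{1/q}$.

Condition (D) then says that each $\eps^{q-1}B_i(\eps)$ is bounded near $0$. By Lemma \ref{lem:power}(a), this is (iii). Condition (V) says that for some $\lambda$ all $I_i(\lambda)$ are finite. By Lemma \ref{lem:power}(b) and (c), this is (ii) together with (iv). The last assertion follows from Theorem \ref{thm:growth}.
\end{proof}

\section{Exact variation along fine partitions}

The following is an analogue of Taylor's formula \cite{Tay} for Brownian motion. We write $|\cP|$ for the mesh of $\cP$.

\begin{theorem}\label{thm:exact}
Suppose $\X$ has finite $p$-variation. Then $\kappa=\limsup_{t\downarrow0}\|\X_t\|^p/t$ is a.s.\ a finite constant, and for every $T>0$, almost surely,
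\begin{equation}\label{eq:exact}
\lim_{\delta\downarrow0}\ \sup_{|\cP|\le\delta}\sum_{[s,t]\in\cP}\|\X_{s,t}\|^p=\sum_{0<s\le T}\|\Delta_s\X\|^p+\kappa T .
\end{equation}
Moreover $C^{-1}\mu\le\kappa\le C\mu$, where $C$ depends only on the group, the norm and $p$, and
\[
\mu=\max\big(\{0\}\cup\{|b_0^i|:d_i=p\}\cup\{\ell_i:d_i=p/2\}\big).
\]
\end{theorem}

\begin{corollary}\label{cor:quadratic}
Let $X$ be a L\'evy process in $\R^d$ without Gaussian part, and let $\ell\in[0,\infty]$ be as in Theorem \ref{thm:BDM}. Then, almost surely,
\[
\lim_{\delta\downarrow0}\ \sup_{|\cP|\le\delta}\sum_{[s,t]\in\cP}|X_{s,t}|_2^2=\sum_{0<s\le T}|\Delta_sX|_2^2+2\ell T .
\]
\end{corollary}

\begin{proof}
By Theorems \ref{thm:BDM} and \ref{thm:growth}, the $2$-variation is finite exactly when $\ell<\infty$. In that case apply \eqref{eq:exact} with $\kappa=2\ell$. If $\ell=\infty$, both sides are infinite, since the intervals longer than $\delta$ contribute only a bounded amount to any partition sum.
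\end{proof}

The term $2\ell T$ is a small-time counterpart of the growth $2\sigma^2n\log\log n$ of the square variation of random walks; see Qian \cite{Qian} and Lewko--Lewko \cite{LL}.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Blumenthal's zero--one law $\kappa$ is constant, and by Theorem \ref{thm:growth} it is finite. Let $S$ be the sum over the jumps in \eqref{eq:exact}. It is bounded by $\Var_{x^p}(\X;[0,T])$, hence finite.

\emph{Step 1: lower bound.} By Fubini's theorem, a.s.\ $\limsup_{h\downarrow0}\|\X_{s,s+h}\|^p/h=\kappa$ for almost every $s$. Fix $\delta,\eps>0$. Choose finitely many disjoint closed intervals ending at jump times, each of length at most $\delta$ and of total length at most $\eps$, on which the sum of $\|\X_{s,t}\|^p$ is at least $S-\eps$. In their complement, Vitali's covering theorem provides finitely many disjoint intervals $[s,s+h]$, of total length at least $T-2\eps$, with $h\le\delta$ and $\|\X_{s,s+h}\|^p\ge(\kappa-\eps)h$. Complete all these intervals to a partition of mesh at most $\delta$, and let $\eps\downarrow0$.

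\emph{Step 2: upper bound.} Fix $\kappa'>\kappa$. Call $[s,t]$ \emph{$n$-fast} if
\[
\|\X_{s,t}\|^p>\kappa'(t-s)\quad\text{and}\quad h_n<\|\X_{s,t}\|^p\le2h_n .
\]
Let $N_n$ be the largest number of non-overlapping $n$-fast intervals in $[0,T]$. For every partition and every $n_0$,
\[
\sum_{[s,t]\in\cP}\|\X_{s,t}\|^p\le\kappa'T+\sum_{n\ge n_0}2h_nN_n+\sum_{\|\X_{s,t}\|^p>2h_{n_0}}\|\X_{s,t}\|^p .
\]
The last sum has a bounded number of terms. As the mesh tends to $0$, each $\|\X_{s,t}\|$ in it is uniformly close to the norm of a jump in $(s,t]$. So the upper limit of this sum is at most $S$. It therefore suffices to prove that $\sum_nh_nN_n<\infty$ a.s., and then to let $n_0\to\infty$ and $\kappa'\downarrow\kappa$.

By Theorem \ref{thm:growth} and Lemma \ref{lem:khin}(i), there is a constant $A$ such that
\begin{equation}\label{eq:A}
\sum_n\pi\big(\zeta h_n,A(\zeta h_n)^{1/p}\big)<\infty\qquad\text{for every }\zeta>0 .
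\end{equation}
Fix $\eta>0$ with $A(2\eta)^{1/p}\le1/2$. Call an $n$-fast interval \emph{short} if $t-s\le\eta h_n$, and \emph{long} otherwise. The number of non-overlapping short ones is at most $N(\eta h_n,h_n^{1/p}/2)$. By Lemma \ref{lem:osc}(iii) and \eqref{eq:A} with $\zeta=2\eta$, their contribution to $\sum_nh_nN_n$ is a.s.\ finite.

For the long ones, fix $\kappa''\in(\kappa,\kappa')$. Choose $\sigma\in(0,1)$ so small that
\begin{equation}\label{eq:sigma}
(\kappa'(1-\sigma))^{1/p}-A\sigma^{1/p}>(\kappa'')^{1/p}>\kappa^{1/p}\big(\sigma^{1/p}+(1+\sigma)^{1/p}\big),
\end{equation}
and put $z_n=\sigma\eta h_n$. Each cell $[kz_n,(k+1)z_n)$ contains the left endpoint of at most one member of a non-overlapping family of long $n$-fast intervals. Let $q_n$ be the probability that some long $n$-fast interval starts in $[0,z_n)$. The expected number of cells meeting $[0,T)$ in which such an interval starts is $\lceil T/z_n\rceil q_n$. So it remains to show that $\sum_nq_n<\infty$.

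Let $[s,t]$ be long and $n$-fast, with $s<z_n$. Then $\eta h_n\le t\le Mh_n$, where $M=\eta+2/\kappa'$, and $z_n\le\sigma t$. If also $\|\X_s\|\le Az_n^{1/p}$, the triangle inequality and the first inequality in \eqref{eq:sigma} give $\|\X_t\|^p>\kappa''t$. Hence
\[
q_n\le\pi(z_n,Az_n^{1/p})+\PP(E_n),
\]
where, by stationarity, we may take
\[
E_n=\big\{\|\X_{z_n,z_n+t}\|^p>\kappa''t\ \text{ for some }t\in[\eta h_n,Mh_n]\big\}.
\]
The first term is summable by \eqref{eq:A}. For the second, note that $\|\X_{z_n,z_n+t}\|\le\|\X_{z_n}\|+\|\X_{z_n+t}\|$. By the definition of $\kappa$ and the second inequality in \eqref{eq:sigma}, a.s.\ only finitely many $E_n$ occur. The event $E_n$ depends only on the increments in $[z_n,z_n+Mh_n]$. So these events are independent along each arithmetic progression with a fixed, sufficiently large difference. The second Borel--Cantelli lemma gives $\sum_n\PP(E_n)<\infty$, and \eqref{eq:exact} is proved.

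\emph{Step 3: the size of $\kappa$.} For $\eta>0$ consider the gauge $x^p/\eta$, so that $\psi(t)=(\eta t)^{1/p}$. By Theorem \ref{thm:main} and Lemma \ref{lem:power}(a),
\[
\lim_{t\downarrow0}D(t,\psi(t))=\eta^{-1}\max\big(\{0\}\cup\{|b_0^i|:d_i=p\}\big).
\]
Also, $\int_0^1e^{-\lambda/v(t,\psi(t))}\,dt/t$ is finite exactly when all $I_i(\lambda\eta)$ are finite.

Suppose $\eta>\mu/c_0$. Then $D(t,\psi(t))\le c_0$ for small $t$, and all $I_i(\eta)$ are finite by Lemma \ref{lem:power}. Lemma \ref{lem:FN} with $\lambda=1$ and Theorem \ref{thm:exit}(i) give $\int_0^1\pi(t,R_2\psi(t))\,dt/t<\infty$. By Lemma \ref{lem:khin}(i), $\kappa\le4R_2^p\eta$. Thus $\kappa\le4R_2^p\mu/c_0$.

Conversely, let $\kappa'>\kappa$. By Lemma \ref{lem:khin}, $\pi(t,2(8\kappa't)^{1/p})$ tends to $0$ and is integrable against $dt/t$. Take $\eta=8\kappa'(2/\eps_0)^p$, so that this probability equals $\pi(t,\eps_0\psi(t))$. Theorem \ref{thm:exit}(ii) and \eqref{eq:thetav} give $|b_0^i|\le C_0\eta$ when $d_i=p$, and $I_i(2C_0\eta)<\infty$ for all $i$. By Lemma \ref{lem:power}(c), $\ell_i\le2C_0\eta$ when $d_i=p/2$. Letting $\kappa'\downarrow\kappa$ gives $\mu\le C\kappa$.
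\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} J. Bertoin, R. A. Doney and R. A. Maller, Passage of L\'evy processes across power law boundaries at small times, \emph{Ann. Probab.} 36 (2008), 160--197.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Sample functions of stochastic processes with stationary independent increments, \emph{J. Math. Mech.} 10 (1961), 493--516.

\bibitem{Bre} J. Bretagnolle, $p$-variation de fonctions al\'eatoires, 2i\`eme partie: processus \`a accroissements ind\'ependants, \emph{S\'eminaire de Probabilit\'es VI}, Lecture Notes in Math. 258, Springer, 1972, 64--71.

\bibitem{Che} I. Chevyrev, Random walks and L\'evy processes as rough paths, \emph{Probab. Theory Related Fields} 170 (2018), 891--932.

\bibitem{Ein} U. Einmahl, LIL type behaviour of multivariate L\'evy processes at zero, arXiv:1806.07184.

\bibitem{FoSt} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

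\bibitem{FT} B. Fristedt and S. J. Taylor, Strong variation for the sample functions of a stable process, \emph{Duke Math. J.} 40 (1973), 259--278.

\bibitem{FS} P. K. Friz and A. Shekhar, General rough integration, L\'evy rough paths and a L\'evy--Kintchine type formula, \emph{Ann. Probab.} 45 (2017), 2707--2765; arXiv:1212.5888.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem{HS} W. Hebisch and A. Sikora, A smooth subadditive homogeneous norm on a homogeneous group, \emph{Studia Math.} 96 (1990), 231--236.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued random variables, \emph{Studia Math.} 52 (1974), 159--186.

\bibitem{Hunt} G. A. Hunt, Semi-groups of measures on Lie groups, \emph{Trans. Amer. Math. Soc.} 81 (1956), 264--293.

\bibitem{Kuhn} F. K\"uhn, Upper functions for sample paths of L\'evy(-type) processes, arXiv:2102.06541.

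\bibitem{LL} A. Lewko and M. Lewko, An exact asymptotic for the square variation of partial sum processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1597--1619.

\bibitem{Liao} M. Liao, \emph{L\'evy processes in Lie groups}, Cambridge University Press, 2004.

\bibitem{Man} M. Manstavi\v{c}ius, $p$-variation of strong Markov processes, \emph{Ann. Probab.} 32 (2004), 2053--2066.

\bibitem{Mon} I. Monroe, On the $\gamma$-variation of processes with stationary independent increments, \emph{Ann. Math. Statist.} 43 (1972), 1213--1220.

\bibitem{Nag} S. V. Nagaev, On necessary and sufficient conditions for the strong law of large numbers, \emph{Theory Probab. Appl.} 17 (1972), 573--581.

\bibitem{Pru} W. E. Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.} 9 (1981), 948--956.

\bibitem{Qian} J. Qian, The $p$-variation of partial sum processes and the empirical process, \emph{Ann. Probab.} 26 (1998), 1370--1383.

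\bibitem{Sav} M. Savov, Small time two-sided LIL behavior for L\'evy processes at zero, \emph{Probab. Theory Related Fields} 144 (2009), 79--98.

\bibitem{Tay} S. J. Taylor, Exact asymptotic estimates of Brownian path variation, \emph{Duke Math. J.} 39 (1972), 219--241.

\bibitem{Wil} D. R. E. Williams, Path-wise solutions of stochastic differential equations driven by L\'evy processes, \emph{Rev. Mat. Iberoamericana} 17 (2001), 295--329.

\end{thebibliography}

\end{document}
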